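\documentclass{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}

\title{Proper affine deformations without crooked fundamental domains}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{prop}{Proposition}[section]
\newtheorem{lem}[prop]{Lemma}
\newtheorem{thm}[prop]{Theorem}
\theoremstyle{definition}
\newtheorem{defn}[prop]{Definition}
\newtheorem{rem}[prop]{Remark}
\newtheorem{question}[prop]{Question}

\newcommand{\bR}{\mathbb{R}}
\newcommand{\bH}{\mathbb{H}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\PSL}{\mathrm{PSL}}
\newcommand{\SO}{\mathrm{SO}}
\newcommand{\mP}{\mathcal{P}}
\newcommand{\half}{\mathcal{H}}
\newcommand{\xo}{\mathbf{x}^0}
\newcommand{\nv}{\mathbf{n}}
\newcommand{\ival}[2]{(\!(#1,#2)\!)}

\begin{document}
\maketitle

\begin{abstract}
For $n\ge2$, we show that every positive Anosov representation of a nonabelian free group into $\SO(2n,2n-1)$ has an open set of proper affine deformations which are not generalized strip deformations, even on a finite cover. This answers a question of Burelle and \v{Z}ager Korenjak. Unless the underlying surface is a one-holed torus, we also find proper deformations with no crooked fundamental domain, and we show that simple closed curves do not detect properness.
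\end{abstract}

\section{Introduction}

A complete affine manifold is the quotient of a real vector space $V$ by a group $\Gamma$ of affine maps acting freely and properly. The action consists of a linear representation $\rho$ and a cocycle $u:\Gamma\to V$. Up to conjugation by translations, it depends only on the class of $u$ in $H^1(\Gamma,V)$. When the action is proper, $u$ is called a \emph{proper deformation} of $\rho$. A basic problem is to describe all proper deformations of a given $\rho$.

Answering a question of Milnor \cite{Milnor}, Margulis \cite{Margulis} found proper actions of nonabelian free groups on $\bR^3$. Their linear parts are holonomies of hyperbolic surfaces \cite{FG}, and Drumm \cite{Drumm} built fundamental domains for many of them out of \emph{crooked planes}. For convex cocompact surfaces, Danciger--Gu\'eritaud--Kassel \cite{DGK} solved the classification problem. They proved that every proper deformation is, up to sign, an \emph{infinitesimal strip deformation} along a system of disjoint arcs, and that it has a fundamental domain bounded by crooked planes. The second statement is known as the crooked plane conjecture. A related feature of dimension three, with roots in work of Thurston \cite{Thurston}, is that properness can be tested on simple closed curves. On a three-holed sphere the three boundary curves suffice, by Charette--Drumm--Goldman \cite{CDG}.

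Free groups also act properly on $\bR^{4n-1}$ with linear part in $\SO(2n,2n-1)$. The first Zariski dense examples are due to Abels--Margulis--Soifer \cite{AMS}, and Smilga \cite{Smilga} gave fundamental domains for strongly contracting linear parts. Burelle and \v{Z}ager Korenjak \cite{BZ} extended the three-dimensional constructions to all \emph{positive} Anosov representations of free groups. They defined generalized infinitesimal strip deformations and proved that these are proper when the arcs fill. For sufficiently rich arc systems they bounded fundamental domains by translates of the crooked hyperplanes of Burelle--Treib \cite{BT}. They then asked whether their construction, over all its choices, yields every proper deformation \cite[Question 1.3]{BZ}. That would carry the classification of \cite{DGK} over to higher dimensions.

The goal of this paper is to show that the answer is no, for every positive representation and in every dimension $4n-1\ge7$. In the three theorems below, $\Gamma\subset\PSL(2,\bR)$ is a nonabelian convex cocompact free group, $S=\bH^2/\Gamma$, $V=\bR^{2n,2n-1}$ with $n\ge2$, and $\rho:\Gamma\to\SO(2n,2n-1)$ is positive Anosov.

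\begin{thm}\label{thm:strips}
There is a nonempty open subset of $H^1(\Gamma,V)$ consisting of proper deformations none of which is, up to sign, a sum of generalized infinitesimal strip deformations. The same holds for their restrictions to all finite index subgroups.
\end{thm}

The summands may use different arc systems, which may cross, and different extensions of the boundary map.

One could still hope to obtain fundamental domains by translating the crooked hyperplanes of an arc system by arbitrary vectors. We call the resulting domains \emph{crooked} (Definition \ref{def:crooked}). The crooked plane conjecture fails even in this generous form.

\begin{thm}\label{thm:crooked}
If $S$ is not a one-holed torus, there is a nonempty open subset of $H^1(\Gamma,V)$ consisting of proper deformations with no crooked fundamental domain.
\end{thm}

Properness is governed by the Margulis invariant $\alpha_u:\Gamma\to\bR$, by Goldman--Labourie--Margulis \cite{GLM} and Ghosh--Treib \cite{GT}. Write $t(\gamma)$ for the length of the closed geodesic of $\gamma$.

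\begin{thm}\label{thm:simple}
If $S$ is not a one-holed torus, there is a cocycle $u$ which is not proper, although $\alpha_u(\gamma)/t(\gamma)$ is bounded below by a positive constant on simple closed curves.
\end{thm}

The idea is to look at the boundary of the cone of proper deformations, where the Margulis invariant of some geodesic current vanishes. Strips and crooked hyperplanes each impose an inequality of Harnack type, which prevents most currents from vanishing in this way. On a three-holed sphere, only six curves escape these inequalities: the three boundary curves and the three figure eights. Since $H^1$ has dimension at least $4n-1\ge7$, six curves cannot cut out the cone.

These results are negative. We do not give a parametrization of all proper deformations, and we make no claim about the topology of the quotients. The following also remains open.

\begin{question}
Do Theorems \ref{thm:crooked} and \ref{thm:simple} hold for the one-holed torus? Can the actions in Theorem \ref{thm:crooked} be chosen so that no finite index subgroup has a crooked fundamental domain?
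\end{question}

Section \ref{sec:flags} collects what we need from \cite{BT,BZ}. In Section \ref{sec:margulis}, we express the Margulis invariant in terms of currents. In Section \ref{sec:cocycles}, we find the relevant boundary points of the cone and prove Theorem \ref{thm:simple}. Sections \ref{sec:strips} and \ref{sec:domains} contain the two inequalities and the proofs of Theorems \ref{thm:strips} and \ref{thm:crooked}.

\section{Positive flags and crooked halfspaces}\label{sec:flags}

Set $d=4n-1$. We denote the form of signature $(2n,2n-1)$ on $V$ by a dot, and we fix an auxiliary Euclidean norm $|\cdot|$.

An \emph{oriented flag} $F$ is a complete flag with an orientation on each subspace $F^{(i)}$, agreeing with a fixed orientation when $i=d$. A positively oriented basis $E=(e_1,\dots,e_d)$ defines an oriented flag $F_E$, and so does the opposite basis $\widehat E=(e_d,-e_{d-1},\dots,-e_2,e_1)$. Pairs of the form $(F_E,F_{\widehat E})$ are \emph{oriented transverse}. Such a pair determines the vectors of $E$ up to positive scalars.

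A triple $(F,G,H)$ is \emph{positive} if $F^{(i)}\oplus G^{(j)}\oplus H^{(k)}=V$ as oriented spaces whenever $i+j+k=d$. A longer tuple is positive if all its ordered subtriples are. The \emph{interval} $\ival{F}{H}$ is the open set of flags $G$ such that $(F,G,H)$ is positive. We use the following facts from \cite{BT}, all recalled in \cite[Section 2]{BZ}.
\begin{enumerate}
\item[(P1)] Positivity is an $\SL(d,\bR)$-invariant partial cyclic order on the compact space of oriented flags. Any two members of a positive tuple are oriented transverse.
\item[(P2)] If $(F,G,H,K)$ is positive, then $\overline{\ival{G}{H}}\subset\ival{F}{K}$.
\item[(P3)] If $G\in\ival{F_E}{F_{\widehat E}}$, then all coordinates in the basis $E$ of a positive vector of $G^{(1)}$ are positive.
\end{enumerate}

For $(X,Y)=(F_E,F_{\widehat E})$, let $\theta_{X,Y}$ be the linear form giving the coefficient of $e_{2n}$. It is defined up to a positive scalar. Since the middle vector of $\widehat E$ is $-e_{2n}$, exchanging $X$ and $Y$ changes its sign. If $X$ and $Y$ are isotropic, then $e_{2n}$ can be normalized to a unit spacelike vector $\xo(X,Y)$, the \emph{neutral vector}, and $\theta_{X,Y}(v)=v\cdot\xo(X,Y)$.

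\subsection{Positive representations and strips}

Let $\Lambda\subset\partial_\infty\bH^2$ be the limit set of $\Gamma$. The components of its complement are called \emph{gaps}. They correspond to the lifts of the boundary curves of the convex core of $S$.

A positive Anosov representation $\rho$ comes with a continuous equivariant map $\xi$ from $\Lambda$ to oriented isotropic flags, sending counterclockwise triples to positive triples. For $\gamma\ne1$, the eigenvalues of $\rho(\gamma)$ are real with distinct moduli, and its attracting and repelling flags are $\xi(\gamma^+)$ and $\xi(\gamma^-)$. We abbreviate $\xo(x,y)=\xo(\xi(x),\xi(y))$. The restriction of $\rho$ to a finitely generated nonabelian subgroup is again positive Anosov.

An \emph{arc system} is a finite collection of disjoint simple arcs in $S$ with ends in the funnels. It is \emph{filling} if it cuts $S$ into disks. The endpoints $a^\pm$ of a lift $a$ lie in gaps. A \emph{positive extension} of $\xi$ assigns isotropic flags to all these endpoints, so that the extended map is still equivariant and positive.

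Given a positive extension, choose positive vectors $v_a^\pm\in\xi(a^\pm)^{(1)}$ equivariantly. The associated \emph{generalized infinitesimal strip deformation} \cite[Section 3]{BZ} is the cocycle
\[u(\gamma)=\sum_a\pm(v_a^+-v_a^-).\]
The sum runs over the lifts crossed by a path from a base point $p_0$ to $\gamma p_0$, with sign $+$ when $a^+$ is on the left of the path.

\subsection{Crooked halfspaces}

For an oriented flag $X$, let $X_+$ be the open positive half of $X^{(2n)}\smallsetminus X^{(2n-1)}$. By \cite[Section 5]{BZ}, the open \emph{crooked halfspace} of an oriented transverse pair of isotropic flags is
\begin{equation}\label{eq:half}
\half(F,G)=\bigcup_{X\in\ival{F}{G}}X_+ ,
\end{equation}
where the union includes non-isotropic flags. It is the interior of the complement of $\half(G,F)$, and the common boundary of the two is a \emph{crooked hyperplane}.

\begin{lem}\label{lem:halves}
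Let $X,Y$ be oriented transverse and $p,q\in V$. Then $p+X_+$ and $q+Y_+$ are disjoint if and only if $\theta_{X,Y}(p-q)\ge0$.
\end{lem}
\begin{proof}
In an adapted basis,
\[X_+=\langle e_1,\dots,e_{2n-1}\rangle+\bR_{>0}e_{2n},\qquad Y_+=\langle e_{2n+1},\dots,e_d\rangle-\bR_{>0}e_{2n}.\]
The two translates meet exactly when $q-p$ lies in $X_+-Y_+=\{\theta_{X,Y}>0\}$.
\end{proof}

A \emph{side} of a lifted arc is one of the two open intervals into which its endpoints cut $\partial_\infty\bH^2$.

\begin{defn}\label{def:crooked}
A \emph{crooked structure} for a cocycle $u$ consists of a filling arc system, a positive extension of $\xi$, and a point $p_a\in V$ for each lift $a$, with the following properties.
\begin{enumerate}
\item $p_{\gamma a}=\rho(\gamma)p_a+u(\gamma)$ for all $\gamma\in\Gamma$.
\item For a side $I=(z,z')$ of $a$, written counterclockwise, put $\half_I=p_a+\half(\xi(z),\xi(z'))$. Then $\half_I\cap\half_{I'}=\emptyset$ whenever $I\cap I'=\emptyset$.
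\end{enumerate}
A fundamental domain is \emph{crooked} if it is bounded by hyperplanes $\partial\half_I$ belonging to a crooked structure for $u$, or if its image under $v\mapsto-v$ is so bounded for $-u$.
\end{defn}

It is enough to check the second condition for the arcs around each complementary disk, since the other cases follow by nesting. The fundamental domains of \cite{BZ} are crooked in this sense, as are those of \cite{DGK} for $n=1$.

\section{The Margulis invariant}\label{sec:margulis}

In this section, we recall the properness criterion and compute the Margulis invariant of strip deformations. The \emph{Margulis invariant} of $\gamma\neq1$ is
\[\alpha_u(\gamma)=u(\gamma)\cdot\xo(\gamma^+,\gamma^-).\]
It depends only on the class of $u$ and the conjugacy class of $\gamma$, and $\alpha_u(\gamma^{-1})=\alpha_u(\gamma)$.

A \emph{current} is a $\Gamma$-invariant Radon measure on the set of ordered pairs of distinct points of $\Lambda$, which we view as oriented geodesics. Closed geodesics define counting currents, whose multiples are dense; see \cite{Bonahon,Kapovich}. We say that a current \emph{has a crossing} if two geodesics of its support cross. Otherwise it is a measured lamination.

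Fix a free basis of $\Gamma$, and let $\Sigma$ be the space of bi-infinite reduced words $\omega=(\omega_i)$, with shift $\sigma$. Put
\[x(\omega)=\omega_1\omega_2\cdots,\qquad y(\omega)=\omega_0^{-1}\omega_{-1}^{-1}\cdots,\qquad \nv(\omega)=\xo(x(\omega),y(\omega)).\]
Then $\nv(\omega)=\rho(\omega_1)\nv(\sigma\omega)$. The map $\omega\mapsto(x(\omega),y(\omega))$ identifies finite shift-invariant measures with currents. Those of mass one form a compact convex set $\mathcal M$, whose extreme points are the ergodic ones. Define
\begin{equation}\label{eq:alpha}
\alpha_u(\mu)=\int_\Sigma u(\omega_1)\cdot\nv(\omega)\,d\mu(\omega).
\end{equation}
By the cocycle identity, this equals $\alpha_u(\gamma)$ on the counting current of $\gamma$. It is continuous in $\mu$, so it does not depend on the basis or on the representative of the class of $u$.

\begin{rem}\label{rem:atoms}
By Poincar\'e recurrence, the geodesics with a given endpoint have measure zero unless one of them is the axis of an element of $\Gamma$ and is an atom. There are countably many gaps, and their endpoints are fixed by boundary elements. So if $\mu$ has no atom on a boundary geodesic, almost no geodesic ends at the endpoint of a gap.
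\end{rem}

Let
\[\mP(\Gamma)=\{[u]\in H^1(\Gamma,V)\mid \alpha_u(\mu)>0\text{ for all }\mu\in\mathcal M\}.\]
This is an open convex cone. Its defining condition is equivalent to $\inf\alpha_u(\gamma)/t(\gamma)>0$.

\begin{prop}[\cite{GT}, extending \cite{GLM}]\label{prop:GT}
A cocycle $u$ is a proper deformation of $\rho$ if and only if $[u]\in\mP(\Gamma)\cup-\mP(\Gamma)$.
\end{prop}

The cone $\mP(\Gamma)$ is nonempty, since it contains the strip deformations along filling arc systems \cite[Section 4]{BZ}.

The next lemma is a form of the rigidity of the Margulis spectrum; compare Drumm--Goldman \cite{DG} and Kim \cite{Kim}. We include a proof because $\rho$ need not be Zariski dense.

\begin{lem}\label{lem:rigid}
If $\alpha_u(\gamma)=0$ for all $\gamma\ne1$, then $[u]=0$.
\end{lem}
\begin{proof}
We first check that $\rho$ is irreducible. Fix $\gamma\ne1$. By (P3), some line $\xi(x)^{(1)}$ is spanned by a vector whose coordinates in an eigenbasis of $\rho(\gamma)$ are all nonzero. The eigenvalues are distinct, so the lines $\xi(x)^{(1)}$ span $V$. Let $w\neq0$ belong to an invariant subspace $W$. Then $w$ is not orthogonal to all these lines, so $w\notin\xi(\eta^-)^{(d-1)}$ for some $\eta\in\Gamma$. The lines $\bR\rho(\eta)^kw$ converge to $\xi(\eta^+)^{(1)}$. As the orbit of $\eta^+$ is dense in $\Lambda$, we get $W=V$.

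Let $G$ be the Zariski closure of the affine group. Its translations form an invariant subspace, which is $0$ or $V$. The image of $\rho(\gamma)-I$ is $\xo(\gamma^+,\gamma^-)^\perp$, so by hypothesis the matrix $(\rho(\gamma)-I\mid u(\gamma))$ has rank less than $d$ for all $\gamma$. This algebraic condition holds on all of $G$. It fails for $\gamma\neq 1$ followed by the translation by $\xo(\gamma^+,\gamma^-)$. Hence $G$ has no nontrivial translations. It is therefore isomorphic to an irreducible linear group, so it is reductive and fixes a point of $V$.
\end{proof}

We now isolate the only property of strips that we will use. For a pair $a=(a^+,a^-)$ of points lying in gaps, let $G(a)$ be the compact open set of geodesics $(x,y)$ separating $a^+$ from $a^-$. Call a vector \emph{admissible} for a gap $(z,z')$ if it is a positive vector of $F^{(1)}$ for some $F\in\ival{\xi(z)}{\xi(z')}$.

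\begin{defn}
A class $[u]$ is \emph{of strip type} if there are finitely many pairs $a_i$, and vectors $v_i^\pm$ admissible for the gaps containing $a_i^\pm$, such that for every current $\mu$
\begin{equation}\label{eq:strip}
\alpha_u(\mu)=\sum_i\int_{G(a_i)}\left|(v_i^+-v_i^-)\cdot\xo(x,y)\right|d\mu(x,y).
\end{equation}
\end{defn}

By (P3), the numbers $v_i^+\cdot\xo(x,y)$ and $v_i^-\cdot\xo(x,y)$ are nonzero and of opposite signs on $G(a_i)$. In particular, the integrands are positive. No disjointness is required of the $a_i$ or their translates.

\begin{lem}\label{lem:type}
\begin{enumerate}
\item Every sum of generalized infinitesimal strip deformations is of strip type.
\item If the restriction of $[u]$ to a finite index subgroup is of strip type, so is $[u]$.
\item If $[u]$ is of strip type, so is its restriction to any finitely generated nonabelian subgroup $P$.
\end{enumerate}
\end{lem}
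\begin{proof}
Both sides of \eqref{eq:strip} are continuous and linear in $\mu$, so it suffices to consider closed geodesics. For these, the right hand side is a sum over the translates of the $a_i$ crossing one period of the axis.

For a strip deformation, $\alpha_u(\gamma)$ is exactly this sum, where the $a_i$ are lifts of the arcs. Indeed, we may compute $u(\gamma)$ along a path which goes to the axis, follows it for one period, and returns by the $\gamma$-translate of its first part. The first and last parts contribute opposite amounts to $\alpha_u(\gamma)$, and the signs along the axis are given by (P3); see \cite[Section 4]{BZ}. This proves the first claim.

Let $\Gamma'$ have index $k$. A $\Gamma$-current is also a $\Gamma'$-current, and its Margulis invariant computed in $\Gamma'$ is $k$ times the original one. Dividing the vectors by $k$ gives the second claim.

Finally, a translate of $a_i$ which crosses the axis of an element of $P$ separates the limit set of $P$. Such translates fall into finitely many $P$-orbits, because $P$ is convex cocompact and the translates of the geodesic $a_i$ are locally finite. Each gap of $\Gamma$ lies in a gap of $P$, and admissibility is preserved. This gives the third claim.
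\end{proof}

\section{Constructing proper cocycles}\label{sec:cocycles}

In this section, we find boundary points of $\mP(\Gamma)$ at which a complicated current has zero Margulis invariant. We do this for the two surfaces of Euler characteristic $-1$, and then explain how to pass to larger surfaces. The assumption $n\ge2$ is used only here, through the inequality $\dim H^1(\Gamma,V)\ge d\ge7$.

The group of a three-holed sphere is $\langle A,B,C\mid ABC=1\rangle$, where $A,B,C$ are boundary elements. We call the six elements
\[A,\quad B,\quad C,\quad AB^{-1},\quad BC^{-1},\quad CA^{-1}\]
and their inverses \emph{short}. A measured lamination on this surface is a combination of boundary curves.

\begin{prop}\label{prop:pants}
Let $S$ be a three-holed sphere.
\begin{enumerate}
\item There is a class whose Margulis invariant is positive on the short elements and negative on some other element.
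\item There are a class $[u_*]\in\overline{\mP(\Gamma)}$ and an ergodic current $\mu_*\in\mathcal M$ such that $\alpha_{u_*}(\mu_*)=0$, while $\alpha_{u_*}$ is positive on the short elements.
\end{enumerate}
\end{prop}
\begin{proof}
Since $\dim H^1(\Gamma,V)\ge7$, some nonzero class $[w]$ has Margulis invariant zero on the short elements. By Lemma \ref{lem:rigid}, after changing the sign of $w$ we have $\alpha_w(\gamma)<0$ for some $\gamma$. Pick $[s]\in\mP(\Gamma)$ and put $u_t=s+tw$. The invariants of the short elements are positive and independent of $t$, and $\alpha_{u_t}(\gamma)<0$ for large $t$. This proves the first claim.

Let $u_*$ be $u_t$ at the first positive time when this class leaves $\mP(\Gamma)$. The minimum of $\alpha_{u_*}$ on $\mathcal M$ is zero, and it is attained at an extreme point.
\end{proof}

In particular, $\mu_*$ is not a multiple of the counting current of a short element, and it has a crossing.

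A one-holed torus has infinitely many simple curves, so we replace the linear algebra by invariance of domain. Recall that the projective measured laminations in its interior form a circle, and that any two distinct ones cross. On any surface, we write $\alpha_u(\partial S)$ for the sum of the invariants of the boundary curves.

\begin{prop}\label{prop:torus}
Let $S$ be a one-holed torus. There are a class $[u_*]\in\overline{\mP(\Gamma)}$ and a current $\mu_*$ with a crossing such that $\alpha_{u_*}(\mu_*)=0<\alpha_{u_*}(\partial S)$.
\end{prop}
\begin{proof}
Reversing geodesics preserves the Margulis invariant, so we work with currents invariant under reversal. Fix $[s]\in\mP(\Gamma)$, and let $\mathcal N$ be the compact convex set of such currents with $\alpha_s(\mu)=1$. Let $Q$ be its image in $H^1(\Gamma,V)^*$ under $\mu\mapsto\alpha_\bullet(\mu)$. By Lemma \ref{lem:rigid}, $Q$ has nonempty interior in an affine hyperplane. Its boundary is therefore a sphere of dimension at least $5$.

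Let $z_0\in Q$ come from the boundary curve. Let $O$ be the set of $z\in\partial Q$ such that the midpoint of $z_0$ and $z$ is interior to $Q$. This is a nonempty open subset of $\partial Q$. For $z\in O$, a supporting hyperplane at $z$ gives a class $[u]$ which vanishes at $z$, is nonnegative on $Q$, and is positive on the interior of $Q$. Hence $\alpha_u(\partial S)>0$. Moreover $[u]\in\overline{\mP(\Gamma)}$, since $[u+\varepsilon s]\in\mP(\Gamma)$ for all $\varepsilon>0$. It remains to find $z\in O$ which is the image of a current with a crossing.

Suppose there is none. For $z\in O$, the fiber of $\mathcal N\to Q$ over $z$ then consists of measured laminations. They give no weight to the boundary curve, because $\alpha_u$ vanishes on them. The fiber is convex, so no two of them cross, and the fiber is a single point. By compactness of $\mathcal N$, this point depends continuously on $z$. We obtain a continuous injection of $O$ into a circle, which is impossible.
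\end{proof}

Suppose now that $S$ is not a one-holed torus. Then there are disjoint arcs $b_1,\dots,b_r$, with $r\geq 0$, which cut $S$ into a single three-holed sphere. Indeed, if $S$ has genus $g$ and $b$ boundary curves, we can cut along $g$ arcs to get a sphere with $b+g\ge3$ holes, and then along arcs joining distinct holes until three remain. The group $P$ of this three-holed sphere is a free factor of $\Gamma$. A basis of $P$ extends to a basis of $\Gamma$ by adding letters dual to the $b_i$. A current is \emph{carried by $P$} if it only involves letters of $P$. Equivalently, almost no geodesic crosses a lift of some $b_i$.

\begin{lem}\label{lem:extend}
Let $\mathcal C\subset\mathcal M$ be compact. Suppose the Margulis invariant of a class in $H^1(P,V)$ is positive on every $\mu\in\mathcal C$ carried by $P$. Then this class extends to a class in $H^1(\Gamma,V)$ whose Margulis invariant is positive on $\mathcal C$. In particular, every class in $\mP(P)$ extends to a class in $\mP(\Gamma)$.
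\end{lem}
\begin{proof}
Since $P$ is a free factor, the class has some extension $[u]$. Let $s$ be a strip deformation along $b_1,\dots,b_r$, with base point chosen so that $s$ vanishes on $P$. By \eqref{eq:strip}, $\alpha_s$ is nonnegative and vanishes only on currents carried by $P$. It is thus bounded below by a positive constant on the compact set $\{\mu\in\mathcal C\mid\alpha_u(\mu)\le0\}$. For large $t$, the class $[u+ts]$ is the required extension.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:simple}]
Let $\mathcal C\subset\mathcal M$ be the compact set of currents without crossings. It contains the normalized simple closed geodesics, and its elements carried by $P$ are combinations of $A^{\pm1},B^{\pm1},C^{\pm1}$. Apply Lemma \ref{lem:extend} to the class in the first part of Proposition \ref{prop:pants}. The extension has Margulis invariant bounded below by a positive constant on $\mathcal C$, which gives the bound on simple curves because word length and $t(\gamma)$ are comparable. Its invariant is negative on some element of $P$, so it is not proper by Proposition \ref{prop:GT}.
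\end{proof}

\section{Strip deformations}\label{sec:strips}

In this section, we show that a class of strip type cannot have small Margulis invariant on a current with a crossing, unless its invariant on the boundary is also small. We start with a topological lemma.

\begin{lem}\label{lem:ray}
Let $S$ be a three-holed sphere or a one-holed torus, and let $\mu$ be a current with a crossing. Let $L\subset\bH^2$ be a complete geodesic meeting the boundary of the convex hull of $\Lambda$ orthogonally. Then $L$ crosses a geodesic in the support of $\mu$.
\end{lem}
\begin{proof}
Let $S_0$ be the convex core, and let $Z\subset S_0$ be the compact union of the projected geodesics of the support. Let $r$ be the part of the projection of $L$ inside $S_0$, starting on a boundary curve $c$. Suppose the conclusion fails. Then $Z$ is disjoint from $r$, and hence from the boundary curves that $r$ meets.

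Assume first that $r$ is compact or intersects itself. In the second case, stop it at its first self-intersection. A thin regular neighborhood $N$ of $r$ and the boundary curves it meets is a three-holed sphere disjoint from $Z$. No boundary curve of $N$ bounds a complementary disk. Otherwise $r$ would lie in an annulus around $c$ and lift to the annular cover of $c$, where geodesics orthogonal to $c$ are embedded and never return to $c$. Since $\chi(N)=\chi(S_0)$, the complement of $N$ is a union of annuli. So $Z$ consists of disjoint simple closed geodesics, a contradiction.

Assume next that $r$ is a simple infinite ray. It accumulates on a minimal geodesic lamination $\lambda$, which no geodesic of $Z$ crosses. If $\lambda$ is a closed curve, then $r$ spirals onto it, $\lambda\ne c$, and cutting along $\lambda$ and $r$ leaves an annulus. If $\lambda$ is not closed, then $S$ is a one-holed torus and the complement of $\lambda$ is an annulus around $c$. The only recurrent geodesic which can lie in such an annulus is its core. Almost every geodesic is recurrent, so $\mu$ is supported on $\lambda$ and this core. Again $\mu$ has no crossing.
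\end{proof}

\begin{prop}\label{prop:harnackstrip}
Let $S$ be a three-holed sphere or a one-holed torus, and let $\mu$ be a current with a crossing. There is $c>0$ such that
\[\alpha_u(\mu)\ge c\,\alpha_u(\partial S)\]
for every class $[u]$ of strip type.
\end{prop}
\begin{proof}
Removing the atoms of $\mu$ on boundary geodesics does not increase $\alpha_u(\mu)$, and the remaining current still has a crossing. So we may assume there are no such atoms. Let $K$ be a compact subset of the boundary of the convex hull of $\Lambda$ whose translates cover this boundary. For $p\in K$, let $L_p$ be the geodesic through $p$ orthogonal to the boundary.

Fix $p\in K$. By Lemma \ref{lem:ray} and Remark \ref{rem:atoms}, $L_p$ crosses a geodesic $(x,y)$ of the support such that neither $x$ nor $y$ is the endpoint of a gap. Both $x$ and $y$ are then accumulated by $\Lambda$ from each side. We can therefore find $x',y',y'',x''\in\Lambda$ such that $x,x',y',y,y'',x''$ are in counterclockwise order, and $L_p$ has one endpoint in the interval $(x',y')$ and the other in $(y'',x'')$. The last property persists for all $p'$ in a neighborhood $U_p$ of $p$.

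By (P2), (P3) and compactness, there are $c_p>0$ and a neighborhood $N_p$ of $(x,y)$, consisting of geodesics separating these two intervals, on which
\begin{equation}\label{eq:uniform}
v\cdot\xo\ge c_p|v|\qquad\text{and}\qquad v'\cdot\xo\le-c_p|v'|.
\end{equation}
Here $v$ is any vector admissible for a gap contained in $(x',y')$, and $v'$ is any vector admissible for a gap contained in $(y'',x'')$. Note that $\mu(N_p)>0$. Cover $K$ by finitely many sets $U_p$, and let $c_0>0$ be the least of the corresponding numbers $c_p\mu(N_p)$.

Now consider one term of \eqref{eq:strip}, with pair $a$ and vectors $v^\pm$, and denote its value on $\mu$ by $I$. If $a^+$ and $a^-$ lie in the same gap, the term vanishes for every current. Otherwise $a$ crosses exactly two boundary geodesics $\ell$ and $\ell'$, and it contributes
\[|(v^+-v^-)\cdot\xo(\ell)|+|(v^+-v^-)\cdot\xo(\ell')|\]
to $\alpha_u(\partial S)$. These quantities and $I$ are unchanged when $a$ and $v^\pm$ are translated by $\Gamma$. Translate so that the common perpendicular of $\ell$ and $\ell'$ meets $\ell$ in $K$. This perpendicular is then $L_{p'}$ for some $p'$ in one of the chosen sets $U_p$, and its endpoints lie in the same gaps as $a^\pm$. By \eqref{eq:uniform},
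\[I\ge c_0(|v^+|+|v^-|)\ge c_1\,|(v^+-v^-)\cdot\xo(\ell)|.\]
The constant $c_1>0$ is uniform, since only finitely many boundary geodesics meet $K$. The same argument applies to $\ell'$. Summing over all terms gives the proposition with $c=c_1/2$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:strips}]
First let $S$ be a three-holed sphere or a one-holed torus. Take $u_*$ and $\mu_*$ from Proposition \ref{prop:pants} or \ref{prop:torus}, and let $c$ be the constant of Proposition \ref{prop:harnackstrip} for $\mu_*$. The set
\[\mathcal U=\{[u]\in\mP(\Gamma)\mid\alpha_u(\mu_*)<c\,\alpha_u(\partial S)\}\]
is open and contains no class of strip type. It is nonempty, because $[u_*]$ lies in $\overline{\mP(\Gamma)}$ and satisfies the strict inequality.

For any other $S$, consider the classes in $\mP(\Gamma)$ whose restriction to $P$ lies in the set $\mathcal U$ defined for $P$. They form an open set, which is nonempty by Lemma \ref{lem:extend}. None of them is of strip type, by the third part of Lemma \ref{lem:type}.

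In every case these classes are proper by Proposition \ref{prop:GT}. By the first two parts of Lemma \ref{lem:type}, none of them restricts to a sum of strip deformations on a finite index subgroup. Negatives of such sums are excluded too, since their Margulis invariants are nonpositive.
\end{proof}

\section{Fundamental domains}\label{sec:domains}

In this section, we prove Theorem \ref{thm:crooked}. A crooked structure splits the Margulis invariant into nonnegative increments, one for each passage from a hyperplane to the next. If the invariant of a current is small, then the vertices of consecutive hyperplanes along its geodesics must be close. When these passages connect all the hyperplanes around a fundamental domain, the group almost has a fixed point.

Let $P\subset\Gamma$ be the group of a three-holed sphere from Section \ref{sec:cocycles}, and let $\Lambda_P$ be its limit set. A \emph{seam} is a simple arc in $\bH^2/P$ joining two different funnels. There are three seams up to isotopy. Any two of them cut the surface into a disk, and the dual bases of $P$ are
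\[(g,h)=(A,B),\quad(B,C),\quad(C,A).\]
In each case $g$, $h$, $gh$ and $gh^{-1}$ are short.

Fix one of these bases. For a letter $s\in\{g^{\pm1},h^{\pm1}\}$, let $\Lambda_s\subset\Lambda_P$ be the set of infinite reduced words starting with $s$. It is the part of $\Lambda_P$ on one side of a lifted seam. Let $x_s^-$ and $x_s^+$ be its first and last points in counterclockwise order. These are endpoints of gaps of $P$. Define
\[K_s=\ival{\xi(x_s^-)}{\xi(x_s^+)}.\]
For $s\ne t$, any $X\in K_s$ and $Y\in K_t$ are oriented transverse by (P1), and we define the closed cone
\[C_{s,t}=\{w\in V\mid\theta_{X,Y}(w)\ge0\text{ for all }X\in K_s,\ Y\in K_t\}.\]
These cones depend only on $\rho$ and the basis.

\begin{lem}\label{lem:interior}
If $x\in\Lambda_s\smallsetminus\{x_s^\pm\}$ and $y\in\Lambda_t\smallsetminus\{x_t^\pm\}$, then $w\cdot\xo(x,y)>0$ for every nonzero $w\in C_{s,t}$.
\end{lem}
\begin{proof}
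The flags $X=\xi(x)$ and $Y=\xi(y)$ belong to $K_s$ and $K_t$, so $\theta_{X,Y}(w)\ge0$. If equality holds, there are elements $k\in\SL(d,\bR)$ arbitrarily close to the identity with $\theta_{X,Y}(k^{-1}w)<0$. This says that $\theta_{kX,kY}(w)<0$. Since $K_s$ and $K_t$ are open, it contradicts $w\in C_{s,t}$.
\end{proof}

It is essential here that the union \eqref{eq:half}, and hence the definition of $C_{s,t}$, includes non-isotropic flags.

Following Whitehead \cite{Whitehead}, we associate a graph to a $P$-current $\mu$. Its vertices are the four letters. It has an edge between $s$ and $t$ when the set $\Sigma_{s,t}=\{\omega\mid\omega_1=s,\ \omega_0=t^{-1}\}$, or the set $\Sigma_{t,s}$, has positive measure.

\begin{lem}\label{lem:whitehead}
If $\mu$ is ergodic and is not a multiple of the counting current of a short element, then its graph is connected.
\end{lem}
\begin{proof}
Both generators occur with positive frequency, since otherwise $\mu$ would come from $g^{\pm1}$ or $h^{\pm1}$. Hence no vertex is isolated. If the graph is disconnected, it consists of two disjoint edges. Then almost surely each letter determines the next. The three ways of pairing the vertices give the periodic words $g^{\pm1}$ and $h^{\pm1}$, or $(gh)^{\pm1}$, or $(gh^{-1})^{\pm1}$. All of these are short.
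\end{proof}

Fix a norm $\|\cdot\|$ on $H^1(P,V)$.

\begin{prop}\label{prop:harnackcrooked}
Let $\mu$ be an ergodic $P$-current which is not a multiple of the counting current of a short element. There is $c>0$ such that
\[\alpha_{u|_P}(\mu)\ge c\,\|[u|_P]\|\]
for every cocycle $u$ on $\Gamma$ which has a crooked structure.
\end{prop}
\begin{proof}
Consider the lifts of arcs of the crooked structure which separate $\Lambda_P$. They descend to disjoint essential simple arcs in $\bH^2/P$. The arc system fills $S$, so each of the three boundary curves of $\bH^2/P$ is crossed by one of them. An essential simple arc in a three-holed sphere is either a seam or a loop from a funnel to itself. Loops at different funnels must cross, and the loop at one funnel must cross the seam joining the other two. It follows that two different seams occur among our arcs. There are only three pairs of seams, so we may fix one, with its dual basis $(g,h)$.

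We obtain four lifts $a_s$ with pairwise disjoint sides $I_s$, such that $I_s\cap\Lambda_P=\Lambda_s$ and $a_s=s\,a_{s^{-1}}$. Write $q_s=p_{a_s}$ for their vertices. By equivariance,
\begin{equation}\label{eq:vertices}
q_s=\rho(s)q_{s^{-1}}+u(s).
\end{equation}
The extension of $\xi$ is positive, so by (P2) the flag interval attached to $I_s$ contains $K_s$. By \eqref{eq:half}, we have $q_s+X_+\subset\half_{I_s}$ for all $X\in K_s$. The four halfspaces are disjoint, so Lemma \ref{lem:halves} gives
\begin{equation}\label{eq:cone}
q_s-q_t\in C_{s,t}\qquad\text{for all }s\ne t.
\end{equation}

Put $\varphi(\omega)=q_{\omega_0^{-1}}\cdot\nv(\omega)$. From \eqref{eq:vertices} and $\nv(\omega)=\rho(\omega_1)\nv(\sigma\omega)$, we get
\[(q_{\omega_1}-q_{\omega_0^{-1}})\cdot\nv(\omega)=u(\omega_1)\cdot\nv(\omega)+\varphi(\sigma\omega)-\varphi(\omega).\]
Integrating and using \eqref{eq:alpha},
\[\alpha_{u|_P}(\mu)=\sum_{s\ne t}\int_{\Sigma_{s,t}}(q_s-q_t)\cdot\nv(\omega)\,d\mu(\omega).\]
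For $\omega\in\Sigma_{s,t}$ we have $x(\omega)\in\Lambda_s$ and $y(\omega)\in\Lambda_t$. Let $\kappa(\omega)$ be the minimum of $1$ and the numbers $w\cdot\nv(\omega)$, where $w$ ranges over the unit vectors of $C_{s,t}$. This continuous function does not depend on $u$ or on the crooked structure. It is positive $\mu$-almost everywhere, by Remark \ref{rem:atoms} and Lemma \ref{lem:interior}. By \eqref{eq:cone},
\[\alpha_{u|_P}(\mu)\ge\sum_{s\ne t}\Big(\int_{\Sigma_{s,t}}\kappa\,d\mu\Big)\,|q_s-q_t|.\]
The pairs with a positive coefficient form a connected graph, by Lemma \ref{lem:whitehead}. Hence
\[\alpha_{u|_P}(\mu)\ge c'\max_{s,t}|q_s-q_t|\]
for some $c'>0$ independent of $u$ and of the crooked structure.

Finally, move the origin to one of the $q_s$. This changes $u$ by a coboundary. By \eqref{eq:vertices}, both $|u(g)|$ and $|u(h)|$ are then at most a fixed multiple of $\max|q_s-q_t|$, and so is $\|[u|_P]\|$.
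\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:crooked}]
Take $u_*$ and $\mu_*$ from Proposition \ref{prop:pants} applied to $P$, and let $c$ be the constant of Proposition \ref{prop:harnackcrooked} for $\mu_*$. The class $[u_*]$ is nonzero, lies in $\overline{\mP(P)}$, and satisfies $\alpha_{u_*}(\mu_*)=0$. So some class $[w]\in\mP(P)$ satisfies $\alpha_w(\mu_*)<c\,\|[w]\|$. By Lemma \ref{lem:extend}, the open set
\[\{[u]\in\mP(\Gamma)\mid\alpha_{u|_P}(\mu_*)<c\,\|[u|_P]\|\}\]
is nonempty. Its elements are proper by Proposition \ref{prop:GT}, and they have no crooked structure by Proposition \ref{prop:harnackcrooked}. Neither do their negatives, whose invariant on $\mu_*$ is negative. Therefore they have no crooked fundamental domain.
\end{proof}

\end{document}
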